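\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Arf}{Arf}

\numberwithin{equation}{section}

\title{A Klein bottle twist disproves homological generalized Property R}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lidman, Oliveira-Smith, and Zupan found infinitely many 2-component links whose 0-surgeries are connected sums of two homology $S^1\times S^2$'s but which are not weakly handleslide equivalent to split links. We give a short proof of their theorem using new examples. Starting with the split union of a $(2,p)$-torus knot and its mirror, we perform one handleslide and one twist along a Klein bottle. The surgered manifold stays the same, but its spin structure changes, and the Rokhlin invariant of a summand detects the change.
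\end{abstract}

\maketitle

\section{Introduction}

By Gabai's Property R theorem \cite{Ga}, only the unknot has a surgery to $S^1\times S^2$. For links, the generalized Property R conjecture predicts that an $n$-component framed link with surgery $\#^n(S^1\times S^2)$ can be turned into an unlink by handleslides. Candidate counterexamples appear in \cite{GST,MZ}. Lidman, Oliveira-Smith, and Zupan considered a homological version, in which the summands need only have the homology of $S^1\times S^2$ and the unlink is replaced by a split link. They showed that this version fails.

\begin{theorem}[\cite{LOZ}]\label{thm:main1}
There are infinitely many 2-component links $L_n\subset S^3$ such that 0-surgery on $L_n$ is a connected sum $Y_n\# Z_n$ with $H_1(Y_n)\cong H_1(Z_n)\cong\Z$, and the 0-framed link $L_n$ is not handleslide equivalent to a split link.
\end{theorem}

The failure persists when more moves are allowed. \emph{Weak handleslide equivalence} is generated by handleslides and by inserting or removing a split 0-framed unknot or a split Hopf pair, that is, a dotted circle with a 0-framed meridian \cite{GST}.

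\begin{theorem}[\cite{LOZ}]\label{thm:main2}
There are infinitely many 2-component links $L_n\subset S^3$ such that 0-surgery on $L_n$ is a connected sum $Y_n\# Z_n$ with $H_1(Y_n)\cong H_1(Z_n)\cong\Z$, and the 0-framed link $L_n$ is not weakly handleslide equivalent to a 2-component split link.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main2}, and hence of Theorem~\ref{thm:main1}. The proof in \cite{LOZ} has two parts. One is a theorem of Hedden, Kim, Mark, and Park \cite{HKMP}, extended by Johnson (see \cite{LOZ}), that certain Seifert fibered spaces are not surgeries on knots. The other is a Kirby calculus construction realizing those spaces as summands of surgeries on 2-component links. We need neither part, because our links have the \emph{same} surgeries as split links. For $n\geq 0$, our summands are
\[
Y_n=S^3_0(T_{2,8n+3}) \qquad\text{and}\qquad Z_n=-Y_n .
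\]
What distinguishes $L_n$ from a split link is the spin structure that it induces on $Y_n\# Z_n$. We obtain $L_n$ from a split link by sliding one 2-handle and then reattaching the other by a diffeomorphism that changes the spin structure. This diffeomorphism is given by a one-line formula. In the first example, one component is the square knot.

Several of the ideas have precedents. The Rokhlin invariant is used as an obstruction to 0-surgery in \cite[Section 6]{HKMP}. There it must be nonzero for both spin structures, whereas we keep track of a single one. Looking for the second component inside the 0-surgery on a sum of two torus knots follows \cite{GST,Sc,MZ,LOZ}, and Meier and Zupan \cite{MZ} move such curves by twisting along tori. Knots bounding 0-framed punctured Klein bottles were studied by Ray \cite{Ra}. In the language of \cite{MP}, our twist is an odd 0-surgery homeomorphism.

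The examples suggest asking whether spin structures account for all behavior of this kind.

\begin{question}
Suppose that the 0-surgery on a 2-component link $L$ is spin diffeomorphic to the 0-surgery on a 2-component split link, each with its induced spin structure. Must $L$ be weakly handleslide equivalent to a split link?
\end{question}

\section*{Outline}
Section~\ref{sec:prelim} recalls standard facts about spin structures and derives the obstruction. Section~\ref{sec:proof} defines the twist and proves Theorem~\ref{thm:main2}. Section~\ref{sec:perspective}, which is not needed for the proof, compares our links with those of \cite{LOZ}.

\section{Preliminaries}\label{sec:prelim}

All 3- and 4-manifolds are smooth and oriented, and diffeomorphisms between them preserve orientation. Framings are integral. The \emph{trace} $X_L$ of a framed link $L$ is $B^4$ with 2-handles attached along $L$. If $L$ is 0-framed, then $X_L$ has a unique spin structure, and we write $\s_L$ for its restriction to $\partial X_L=S^3_0(L)$. A reference for this material is \cite[Sections 5.6--5.7]{GS}.

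Call a framed knot in a spin 3-manifold \emph{even} if the spin structure extends over a 2-handle attached along it, and \emph{odd} otherwise. In $S^3$, this is the parity of the framing. The same holds in $(S^3_0(L),\s_L)$ for a knot in the exterior of $L$, since there $\s_L$ agrees with the spin structure of $S^3$.

The \emph{Rokhlin invariant} $\mu(Y,\s)\in\Z/16$ is the signature of any compact spin 4-manifold with boundary $(Y,\s)$. It is well defined by Rokhlin's theorem \cite{Ro}. We use two classical formulas for a knot $K\subset S^3$. First, $\mu(S^3_{\pm1}(K))=8\Arf(K)$; see \cite{GA} or \cite[Theorem 2.10]{Sa}. Second, $\Arf(K)=1$ exactly when $\det K\equiv\pm3 \pmod 8$ \cite{Le}. The following consequence is well known; compare \cite[Corollary 6.2]{HKMP}.

\begin{lemma}\label{lem:arf}
Let $K$ be a knot with $\det K\equiv 3\pmod 8$, and let $\s'$ be the spin structure on $S^3_0(K)$ other than $\s_K$. Then $\mu(S^3_0(K),\s')=8$.
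\end{lemma}

\begin{proof}
Let $m$ be a $(+1)$-framed meridian of $K$. It is odd for $\s_K$ and generates $H_1(S^3_0(K))\cong\Z$, so it is even for $\s'$. A 2-handle along $m$ therefore gives a spin cobordism from $(S^3_0(K),\s')$ to $S^3_{-1}(K)$. As $[m]$ has infinite order, the second homology of the cobordism comes from its boundary, and its signature is zero. Thus $\mu(S^3_0(K),\s')=8\Arf(K)=8$.
\end{proof}

A spin structure on a punctured 3-manifold extends uniquely over the missing ball. Hence a spin structure on a connected sum amounts to one on each summand, and we denote these by the same symbol. By the \emph{irreducible summands} of a 3-manifold, we mean the summands in a prime decomposition other than $S^3$ and $S^1\times S^2$. Milnor's uniqueness theorem \cite{Mi} holds with spin structures. We recall the usual proof \cite[Theorem 1.5]{Ha} to show that it needs no change.

\begin{lemma}\label{lem:prime}
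The irreducible summands of a closed, connected spin 3-manifold $N$ are unique up to order and spin diffeomorphism.
\end{lemma}

\begin{proof}
Call a finite system of disjoint spheres in $N$ \emph{complete} if cutting along it and capping with balls leaves only irreducible manifolds. Those other than $S^3$, with their spin structures, are its \emph{pieces}. Each prime decomposition gives a complete system whose pieces are its irreducible summands. Adding a disjoint sphere to a complete system merely splits off an $S^3$, so two disjoint complete systems have the same pieces.

Suppose that complete systems $\mathcal S$ and $\mathcal S'$ intersect, transversely. Compress a sphere $S$ of $\mathcal S$ along an innermost disk of $\mathcal S'$, obtaining spheres $S_1$ and $S_2$ that we push off $S$. Add $S_1$ and $S_2$ to $\mathcal S$, and then delete $S$. These three spheres bound a thrice-punctured $S^3$, so the deletion only takes a connected sum with $S^3$. The new system is complete, has the same pieces, and meets $\mathcal S'$ in fewer circles. Induction reduces us to the disjoint case.
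\end{proof}

We can now state the obstruction.

\begin{lemma}\label{lem:obstruction}
Let $L$ be a 0-framed 2-component link with surgery $Y\# Z$, where $Y$ and $Z$ are irreducible and $H_1(Y)\cong H_1(Z)\cong\Z$. If $L$ is weakly handleslide equivalent to a split link $K_1\sqcup K_2$, then $\mu(Y,\s_L)=\mu(Z,\s_L)=0$.
\end{lemma}

\begin{proof}
Handleslides and Hopf pairs do not change the 4-manifold described by a diagram, and a split 0-framed unknot contributes a boundary summand $S^2\times D^2$. So $X_L$ and $X_{K_1}\natural X_{K_2}$ become diffeomorphic after adding some number of such summands to each. The linking matrix of $L$ presents $\Z^2$ and hence vanishes. It follows that all these 4-manifolds have zero intersection form, and the $K_i$ are 0-framed.

The diffeomorphism respects the unique spin structures on the two 4-manifolds. Applying Lemma~\ref{lem:prime} to the boundary, we find that the irreducible summands of the two manifolds $(S^3_0(K_i),\s_{K_i})$, taken together, are $(Y,\s_L)$ and $(Z,\s_L)$. Since $b_1(S^3_0(K_i))=1$, each $S^3_0(K_i)$ has exactly one of these summands and no $S^1\times S^2$ summand. Thus $(Y,\s_L)$ and $(Z,\s_L)$ are the spin boundaries of $X_{K_1}$ and $X_{K_2}$ in some order, and these traces have signature zero.
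\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Fix $n\geq0$ and put $p=8n+3$. Let $T=T_{2,p}$, let $\ol T$ be its mirror image, and set
\[
K=T\#\ol T, \qquad M=S^3_0(K).
\]
The theorem will follow from one symmetry of $M$.

\begin{proposition}\label{prop:twist}
There is a diffeomorphism $f\colon M\to M$ with $f^*\s_K\neq\s_K$.
\end{proposition}

\begin{proof}
The knot $T$ bounds a M\"obius band $B$ with unknotted core $c$ and $p$ right-handed half twists. Its mirror image $\ol B$ has core $\ol c$ and $p$ left-handed half twists. The two bands induce opposite framings on their boundaries, so the boundary sum $F=B\natural\ol B$ induces the 0-framing on $\partial F=K$. A meridian disk of the surgery solid torus therefore caps off $F$ to a Klein bottle $\wh F\subset M$.

This Klein bottle is the union of two M\"obius bands with cores $c$ and $\ol c$. As $M$ is orientable, $\wh F$ has a tubular neighborhood
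\[
U=\bigl(\R\times\R/\Z\times[-1,1]\bigr)\big/\,(x,y,t)\sim(x+1,-y,-t),
\]
in which $\wh F=\{t=0\}$, and $c$ and $\ol c$ are the curves $y=0$ and $y=\frac12$ on $\wh F$. Choose a smooth function $g\colon[-1,1]\to[0,1]$ that vanishes near $-1$ and satisfies $g(t)+g(-t)=1$. Define
\begin{equation}\label{eq:twist}
f(x,y,t)=(x,\;y+g(t),\;t).
\end{equation}
Since $g(-t)\equiv-g(t)\pmod 1$, this is a well-defined diffeomorphism of $U$. It is the identity near $\partial U$, and we extend it by the identity to $M$. It preserves $\wh F$, and it takes $c$ to $\ol c$ because $g(0)=\frac12$.

A M\"obius band in an oriented 3-manifold determines a framing of its core: insert one more right-handed half twist to make the band an annulus. Frame $c$ and $\ol c$ in this way, using their neighborhoods in $\wh F$. Since $f$ preserves $\wh F$ and the orientation of $M$, it takes $c$ to $\ol c$ as framed knots. Measured in $S^3$, their framings are
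\[
\frac{p+1}{2}=4n+2 \qquad\text{and}\qquad \frac{-p+1}{2}=-(4n+1).
\]
So $f$ takes an even knot in $(M,\s_K)$ to an odd one, and it cannot preserve $\s_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $Y_n=S^3_0(T)$ and $Z_n=S^3_0(\ol T)$, and put $N=Y_n\# Z_n$. Both summands have first homology $\Z$. They are surface bundles over $S^1$ with fiber of genus $4n+1$, so they are covered by $\R^3$ and are irreducible.

Start with the 0-framed split link $T\sqcup\ol T$, whose trace $X=X_T\natural X_{\ol T}$ has boundary $N$. Sliding $T$ over $\ol T$ turns this link into a 0-framed link $K\cup J$. Hence
\[
X=X_K\cup_M W,
\]
where $W$ is the cobordism from $M$ to $N$ given by the 2-handle along $J$. Now reglue $W$ by the diffeomorphism of Proposition~\ref{prop:twist}, forming
\[
X'=X_K\cup_f W.
\]
In other words, attach the second 2-handle along the framed knot $f(J)$. After an isotopy in $M$, this knot misses the surgery solid torus, so $X'$ is the trace of a 2-component framed link $L_n=K\cup f(J)$ in $S^3$. The boundary of $X'$ is still $N$. The linking matrix of $L_n$ presents $H_1(N)\cong\Z^2$, so it vanishes, and $L_n$ is 0-framed.

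The cobordism $W$ inherits one spin structure from $X$ and another from $X'$. They are distinct, since they restrict to $\s_K$ and $f^*\s_K$ on $M$. Upside down, $W$ is $N\times I$ with a 2-handle attached, so the restriction $H^1(W;\Z/2)\to H^1(N;\Z/2)$ is injective. The two spin structures thus remain distinct on $N$:
\[
\s_{L_n}\neq\s_T\#\s_{\ol T}.
\]
Consequently, $\s_{L_n}$ differs from $\s_T$ on $Y_n$ or from $\s_{\ol T}$ on $Z_n$. Both $T$ and $\ol T$ have determinant $8n+3$, so by Lemma~\ref{lem:arf}, at least one of $\mu(Y_n,\s_{L_n})$ and $\mu(Z_n,\s_{L_n})$ equals $8$. By Lemma~\ref{lem:obstruction}, $L_n$ is not weakly handleslide equivalent to a 2-component split link.

Finally, the infinite cyclic covers of $Y_n$ and $Z_n$ have first Betti number $8n+2$. Different values of $n$ give different irreducible summands, so the links $L_n$ are pairwise distinct, even up to weak handleslide equivalence.
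\end{proof}

\begin{remark}
As with the examples of \cite{LOZ}, the trace $X_{L_n}$ is not a smooth boundary sum $X_1\natural X_2$ with $\partial X_1\cong Y_n$ and $\partial X_2\cong Z_n$. Each $X_i$ would be spin with zero intersection form, so by Lemma~\ref{lem:prime}, both Rokhlin invariants above would vanish.
\end{remark}

\section{Another perspective on the links $L_n$}\label{sec:perspective}

We close by describing the construction in terms of Seifert fibrations, which is the setting of \cite{GST,Sc,MZ,LOZ}. The exterior $E$ of $T$ is Seifert fibered over a disk, with exceptional fibers of orders $2$ and $p$. The fiber of order $2$ is $c$, and $B\cap E$ lies over an arc from that cone point to the boundary. The manifold $M$ is the double of $E$, so its base is a sphere with cone points of orders $2,2,p,p$. The Klein bottle $\wh F$ lies over an arc joining the two cone points of order $2$. If we choose the coordinates on $U$ so that the fibers run in the $x$-direction, then the map \eqref{eq:twist} covers a half twist about this arc.

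The knot $J$ is a longitude on the vertical torus $\partial E$, which separates the exceptional fibers of $T$ from those of $\ol T$. Its image lies on the vertical torus $f(\partial E)$, for which the two fibers of order $2$ have traded sides. The links in \cite[Section 4]{LOZ} also come from a vertical torus that regroups the exceptional fibers of two torus knots, the first case being $-T_{7,6}\# T_{21,2}$. There the knots are chosen so that the regrouping produces a summand that is not surgery on any knot. Here the regrouping is realized by a diffeomorphism of $M$, so only the spin structure changes, and the square knot already suffices.

\end{document}
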